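# Stability Borders of Prescribed Dimension in Plane Couette Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the life time of perturbations of plane Couette flow in the full Navier–Stokes equations, with no-slip walls, periodic lateral boundary conditions and no body force. At every Reynolds number with a non-laminar steady state, and hence at every sufficiently large one, we prove that the stability border can be prescribed. There are smooth perturbations whose life time alternates between finite and infinite arbitrarily often as the amplitude or the Reynolds number is varied. For any compact set of amplitudes there is a perturbation in $H^{-2}$, a limit of smooth ones, whose life time is infinite exactly on that set. Every uncertainty dimension between 0 and 1 occurs. The long-lived trajectories in this construction converge to a steady state, so fractal life times need not come from a chaotic repeller.

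---

In flows with a linear instability, such as thermal convection, a critical value of the control parameter marks the onset of more complicated motion. Plane Couette flow has no such value, since it is linearly stable at every Reynolds number [1]. The fate of a disturbance depends instead on its position relative to the boundary of the laminar basin. This stability border is usually probed by fixing the shape of a disturbance and varying its amplitude or the Reynolds number.

Schmiegel and Eckhardt [2] did so for a vortex ring, in a truncation with 962 degrees of freedom. The life times remained irregular under repeated magnification, with an uncertainty dimension of about 0.71 at $Re=400$, and they proposed a chaotic repeller as the cause. Later computations identified the edge of chaos [3], a homoclinic tangle [4], and routes by which chaotic saddles and fractal basin boundaries form [5,6]. This evidence is numerical and has finite resolution.

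Much less has been proved. Non-laminar steady states have been known numerically since Nagata [7]. Bian, Grenier, Iooss and Yang [8] recently established their existence at all large Reynolds numbers, with computer assistance. Cadiot [9] has proved chaos for the body-forced Kolmogorov flow. We know of no proof that life times in plane Couette flow can be fractal, or even that a ray of initial conditions can leave the laminar basin and enter it again.

Here we prove both statements, and show that the fractal set can be chosen at will. The shape of the perturbation is constructed for this purpose. We do not settle the behaviour of the particular ring in [2], nor the existence of a repeller.

The construction uses the transfer of momentum from rapidly decaying wave packets to larger scales. This mechanism is due to Bourgain and Pavlović [10], and it has been iterated across scales in [11,12]. Generating new directions by repeated quadratic interactions follows Agrachev and Sarychev [13], and steering a whole family of systems by polynomials in a parameter follows ensemble control [14]. What we add is a way to do this with one initial shape for all amplitudes at once, between rigid walls, and to reach a stable manifold exactly.

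The fluid fills $\Omega=\mathbb T_{L_x}\times\mathbb T_{L_y}\times(-1,1)$, with arbitrary periods. Lengths are measured in half gaps and time in viscous units. With $U=z\,e_x$, a perturbation $u$ of the laminar flow obeys
$$
\partial_tu+\operatorname{div}\big(u\otimes u+Re\,(U\otimes u+u\otimes U)\big)+\nabla P=\Delta u,\qquad \operatorname{div}u=0, \tag{1}
$$
with $u=0$ at $z=\pm1$ and periodic pressure. A perturbation of shape $w$ and amplitude $A$, in units of the wall speed, is
$$
u(0)=\lambda w,\qquad \lambda=A\,Re .
$$

Let $H$ be the closure in $L^6(\Omega)$ of the smooth, compactly supported solenoidal fields. We write $\|\cdot\|$ for its norm and $S_t$ for the local flow of (1) on $H$. Let $\mathbb P$ be the Helmholtz projection and $\mathcal L=\mathbb P\Delta$ the Stokes operator. We also use the weak norm $\|f\|_*=\|\mathcal L^{-1}f\|_{L^2}$. It is bounded by a multiple of the norm of $H^{-2}$, the dual of $H^2(\Omega)$.

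Two known facts about (1) enter.

- The laminar state is linearly stable for every $Re$ [1]. It is therefore asymptotically stable in $H$, uniformly for $Re$ in compact sets.
- For any $L_x,L_y$ and all sufficiently large $Re$, equation (1) has a smooth steady solution $u_*\ne0$ [8, Theorem 1].

The energy balance $\int|\nabla u_*|^2=-Re\int u_{*x}u_{*z}$ shows that $u_{*z}\neq0$. As in [2], we measure life times by the wall-normal velocity:
$$
T=\sup\{t>0:\ \|u_z(t)\|_{L^2}>\vartheta\},\qquad \sup\emptyset=0 .
$$
The threshold $\vartheta>0$ is any number below $\|u_{*z}\|_{L^2}$ for the steady states involved. Throughout, $\tau>0$ is a fixed time, which may be as short as desired.

**Theorem 1.** *Let $\Sigma_\infty$ be a finite set and $\Sigma_0$ a compact set of pairs $(A,Re)$ of positive numbers. Suppose that a non-laminar steady state exists at each Reynolds number occurring in $\Sigma_\infty$. Suppose also that $A\,Re$ takes distinct values on $\Sigma_\infty$, and none of these values on $\Sigma_0$.*

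*Then there is one smooth, compactly supported solenoidal shape $w$ for which the solution is global and smooth on $\Sigma_\infty\cup\Sigma_0$. On $\Sigma_\infty$ it converges to the steady state, so that $T=\infty$. On $\Sigma_0$ it decays, with $T\le\tau$.*

**Theorem 2.** *Fix a Reynolds number with a steady state $u_*\neq0$, and a nonempty compact set $\mathcal A\subset(0,\infty)$. There are smooth, compactly supported solenoidal fields $w_n$, converging in $H^{-2}$ to a shape $w$, with the following properties.*

*For every $A>0$ the solutions $S_t(\lambda w_n)$ converge in $H$, locally uniformly in $t>0$, to a global smooth solution $u_A$ of (1), and $\|u_A(t)-\lambda w\|_*\to0$ as $t\to0$. If $A\in\mathcal A$, then $u_A(t)\to u_*$ as $t\to\infty$, so that $T=\infty$. If $A\notin\mathcal A$, then $u_A(t)\to0$ and $T\le\tau$.*

The shape in Theorem 2 is a distribution, and its evolution is defined through smooth truncations. The ring in [2] is also a distribution treated by truncation. It is a rougher one: it contains second derivatives of a planar delta function, and lies in $H^{-s}$ only for $s>3$.

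We begin the proofs with a stability estimate that tolerates large but short-lived velocities. The Stokes semigroup is strongly continuous on $H$ and satisfies the standard bounds [15]
$$
\|e^{t\mathcal L}\mathbb P\operatorname{div}F\|\le Ct^{-1/2}\|F\|_{L^6},\qquad
\|e^{t\mathcal L}\mathbb P\operatorname{div}F\|\le Ct^{-3/4}\|F\|_{L^3}
$$
for $0<t\le\tau$. Put
$$
B(u,v)(t)=\tfrac12\int_0^te^{(t-s)\mathcal L}\,\mathbb P\operatorname{div}(u\otimes v+v\otimes u)\,ds .
$$
Then (1) reads $u=e^{t\mathcal L}u(0)-B(u+2Re\,U,u)$. We allow complex data in this equation.

Let $X=L^{10}(0,\tau;L^6)$ and $Y=L^2(0,\tau;L^\infty)$. Hölder's inequality and the Hardy–Littlewood–Sobolev inequality in time give
$$
\sup_t\|B(u,v)\|\le C\|u\|_X\|v\|_X,\qquad \|B(u,v)\|_X\le C\|u\|_Y\|v\|_X, \tag{2}
$$
$$
\Big\|\int_0^te^{(t-s)\mathcal L}\mathbb P\operatorname{div}F\,ds\Big\|_X\le C\|F\|_{L^{5/3}(0,\tau;L^6)} . \tag{3}
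$$
In the weak norm, the integral in (3) is at most $C\|F\|_{L^1(0,\tau;L^2)}$ for every $t\le\tau$.

**Lemma 1.** *Let $V=V_1+V_2$ with $\|V_1\|_X+\|V_2\|_Y\le M$. If $\|r\|_X$ is smaller than a constant depending only on $M$, then*
$$
e+2B(V,e)+B(e,e)=r \tag{4}
$$
*has a solution with $\|e\|_X\le C(M)\|r\|_X$, which is holomorphic in $r$.*

*Proof.* Divide $[0,\tau]$ into intervals on which $V_1$ and $V_2$ are so small that, by (2), the map $e\mapsto2B(V,e)$ has norm at most $1/2$. The number of intervals is bounded in terms of $M$. Solving on them in succession inverts $e\mapsto e+2B(V,e)$, with a bound depending only on $M$. The contraction principle then handles the quadratic term. ∎

By the first bound in (2), a solution of (1) that lies in $X$ is continuous with values in $H$. Lemma 1 also shows that the data whose solutions exist on $[0,\tau]$ form an open set. These solutions depend holomorphically on the data and continuously on $Re$, in $C([0,\tau];H)$.

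The initial states will be built from two kinds of wave packets. In both, $N$ is a large integer and $\rho(t)=e^{-N^2|k|^2t}$.

For an *interior packet*, take a real function $a\in C_c^\infty(\Omega)$, a unit vector $\xi$, and a nonzero vector $k\perp\xi$ whose horizontal components fit the box. Such a $k$ exists for every $\xi$, because $k_z$ is unrestricted. With $\psi=Nk\cdot x$, set
$$
W=2\rho\,\operatorname{curl}\Big(a\sin\psi\,\frac{\xi\times k}{|k|}\Big)=2N|k|\,\rho\,a\cos\psi\;\xi+O(\rho),
\qquad g=-\mathbb P\operatorname{div}(a^2\xi\otimes\xi). \tag{5}
$$
We call $g$ the *imprint* of the packet. It is the velocity that the Reynolds stress of the packet leaves behind.

For a *wall packet*, take $N$ odd, $|k|=\pi/2$ and any horizontal vector $\xi$, and set
$$
W=N\rho\,\sin\big(N\pi(z+1)/2\big)\,\xi,\qquad g=0 .
$$
This field solves the Stokes equations exactly and has no self-interaction. Its initial spatial mean is $2\xi/\pi$, independently of $N$.

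Both kinds satisfy $|W|\le CN\rho$ and $\|W(0)\|_*\le C/N$. For an interior packet, two integrations by parts give the stronger bound $\|W(0)\|_{H^{-2}}\le C/N$. For a wall packet, the weak bound holds because $W(0)$ is a Stokes eigenfunction with eigenvalue $-N^2\pi^2/4$.

All amplitudes must be treated at once. Let $K$ be a compact parameter space carrying continuous functions $\lambda>0$, $Re>0$ and $\zeta$, where $\zeta$ is a finite-dimensional tuning parameter. A *family* is a continuous map $d$ from $K$ to the complexification of $H$. It is *regular* if all its solutions exist on $[0,\tau]$. A *shape* is a finite sum $\sum c_i(\zeta)w_i$, with real continuous $c_i$ and smooth, compactly supported solenoidal $w_i$. Thus a shape does not depend on $\lambda$ or $Re$.

For $0<\varepsilon<\tau$, a regular family $\tilde d$ is an *$\varepsilon$-substitute* for a regular family $d$ if, everywhere on $K$,
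$$
\|S_t\tilde d-S_td\|\le\varepsilon\qquad(\varepsilon\le t\le\tau), \tag{6}
$$
$$
\operatorname{dist}_*\big(S_t\tilde d-S_td,\ [0,\tilde d-d]\big)\le\varepsilon\qquad(0\le t\le\tau). \tag{7}
$$
Here $[0,f]$ is the straight segment from $0$ to $f$. Condition (7) controls the initial layer and is needed only for the limit $t\to0$ in Theorem 2.

**Lemma 2.** *Let $d$ be regular, let $q$ be a real continuous function on $K$, and let $\varepsilon>0$. For a packet of either kind and all large $N$,*
$$
\tilde d=d-q^2g+qW(0)
$$
*is an $\varepsilon$-substitute for $d$.*

*Proof.* Let $v=S_td$, and seek the solution with data $\tilde d$ in the form $u=v+qW+e$. Subtracting the two integral equations gives (4) with $V=v+Re\,U+qW$ and
$$
r=q\big(e^{t\mathcal L}W(0)-W\big)-q^2\big(e^{t\mathcal L}g+B(W,W)\big)-2qB(v+Re\,U,W). \tag{8}
$$
Since $\int N^2\rho^2dt\le C$, the constant $M$ in Lemma 1 is independent of $N$.

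Call a source term *negligible* if it has the form $\operatorname{div}F+F'$ with $F,F'=O(N\rho)$ in $L^6$. We have $\|N\rho\|_{L^{5/3}}\le CN^{-1/5}$ and $\|N\rho\|_{L^1}\le C/N$. Hence the Duhamel integral of a negligible term tends to zero in $X$, and also in the weak norm, uniformly in $t$.

The last term in (8) comes from a negligible source. For a wall packet the other two terms vanish. For an interior packet,
$$
(\partial_t-\Delta)W=-2\rho\operatorname{curl}\Big((2N\cos\psi\;k\cdot\nabla a+\sin\psi\,\Delta a)\frac{\xi\times k}{|k|}\Big)
$$
is negligible, which disposes of the first term.

For the middle term, put $\varphi=2N^2|k|^2\rho^2=-(\rho^2)'$. By (5),
$$
W\otimes W=\varphi\,a^2(1+\cos2\psi)\,\xi\otimes\xi+O(N\rho^2).
$$
Let $b=(\xi\cdot\nabla a^2)\xi$. Because $k\perp\xi$, the divergence of the oscillating part is
$$
\varphi\,b\cos2\psi=\frac{\varphi}{2N|k|^2}\big[(k\cdot\nabla)(b\sin2\psi)-\sin2\psi\,(k\cdot\nabla)b\big],
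$$
which is negligible. The remaining part contributes $-\int_0^t\varphi(s)e^{(t-s)\mathcal L}g\,ds$ to $B(W,W)$. The weight $\varphi$ has mass $1-\rho(t)^2$ on $[0,t]$ and concentrates at $s=0$. Strong continuity of the semigroup therefore gives
$$
e^{t\mathcal L}g+B(W,W)=\rho^2g+o(1), \tag{9}
$$
both in $X$ and, uniformly in $t$, in the weak norm.

Since $\rho^2g\to0$ in $X$, we have $r\to0$ in $X$, uniformly on $K$. By Lemma 1 the solution $u$ exists on $[0,\tau]$, and $e\to0$ in $X$. In particular $\|u-v\|$ is small at some time in $(\varepsilon/2,\varepsilon)$. Continuous dependence from that time on gives (6).

Finally,
$$
u-v=qe^{t\mathcal L}W(0)-q^2\big(e^{t\mathcal L}g+B(W,W)\big)-2qB(v+Re\,U,W)-2B(V,e)-B(e,e).
$$
The tensors in the last three terms tend to zero in $L^1(0,\tau;L^2)$. So by (9), $u-v=-\rho^2q^2g+o(1)$ in the weak norm. In the same norm $\tilde d-d=-q^2g+o(1)$, and (7) follows. ∎

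Packets can leave almost any imprint.

**Lemma 3.** *Finite sums of imprints are dense in the space of real $f\in H$ with $\int f=0$.*

*Proof.* These sums form a convex cone. If such an $f$ lay outside its closure, there would be a solenoidal $\phi\in L^{6/5}$ with $\langle f,\phi\rangle<0$ and
$$
\langle g,\phi\rangle=\langle a^2,\ \xi\cdot(\nabla\phi)\xi\rangle\ge0
$$
for all $a$ and $\xi$. Summing over an orthonormal triple of vectors $\xi$ gives $\langle a^2,\operatorname{div}\phi\rangle=0$, so every term vanishes. Thus the symmetric gradient of $\phi$ is zero, and $\phi$ is a rigid motion. Being periodic in $x$ and $y$, it is constant. Then $\langle f,\phi\rangle=0$, a contradiction. ∎

The imprint is quadratic in the packet amplitude. Packets that are themselves imprints of finer packets therefore produce higher powers of $\lambda$. To organise this, call a real family $p$ *removable* if the following holds. For every regular $d$ and every $\varepsilon>0$ there is a shape $w$, with $\|w\|_{H^{-2}}\le\varepsilon$, such that $d-p+\lambda w$ is an $\varepsilon$-substitute for $d$.

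**Proposition.** *Every real family $p$ that is a continuous function of $\lambda$ and $\zeta$ alone is removable.*

Taking $d=p$, this says that the straight ray $\lambda w$ is carried, in an arbitrarily short time, close to the evolution of any prescribed regular curve $p(\lambda)$.

*Proof.* First, substitutions can be chained. Suppose that $d_i$ is an $\varepsilon_i$-substitute for $d_{i-1}$, where $\varepsilon_i$ may be chosen after $d_0,\dots,d_{i-1}$ are known. The errors in (6) add. For $t\ge\varepsilon_i$, step $i$ changes the solution by at most $\varepsilon_i$. For $t\le\varepsilon_i$, the difference $S_td_{i-1}-S_td_0$ is still close to $d_{i-1}-d_0$, by continuity at $t=0$.

By induction, $S_td_m-S_td_0$ stays as close as we like to the polygon with vertices $d_i-d_0$. Hence $d_m$ substitutes for $d_0$ whenever these vertices are close, in the weak norm, to the segment $[0,d_m-d_0]$.

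Let $\mathcal K$ be the set of families all of whose positive multiples are removable. It has two closure properties.

- It is closed under uniform limits. If $p'\in\mathcal K$ is close to $p$, then $d-p+p'$ substitutes for $d$ by continuous dependence, and we can go on to remove $p'$.
- It is closed under addition. To remove $p_1+p_2$, remove $p_1/m$ and $p_2/m$ alternately, $m$ times each. The vertices of the polygon lie within $O(1/m)$ of the required segment.

We now show by induction on $j\ge2$ that
$$
c(\zeta)\lambda^jf\in\mathcal K\quad\text{for all real continuous }c\text{ and all real }f\in H. \tag{10}
$$
Splitting $c$ into its positive and negative parts, we may assume $c\ge0$.

Suppose first that $\int f=0$. With $q_\pm=\tfrac12\sqrt c\,(\lambda^{j-1}\pm\lambda)$ we have
$$
c\lambda^jf=q_+^2f+q_-^2(-f).
$$
By Lemma 3, applied to $f$ and to $-f$, it suffices to remove positive multiples of $q_\pm^2g$ for a single imprint $g$. The multiple can be absorbed into $c$. Lemma 2 replaces $q_\pm^2g$ by
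$$
q_\pm W(0)=\tfrac12\sqrt c\,\lambda^{j-1}W(0)\ \pm\ \lambda\cdot\tfrac12\sqrt c\,W(0).
$$
The second term is $\lambda$ times a shape of $H^{-2}$ norm $O(1/N)$. If $j=2$, so is the first. If $j>2$, the first term is removable by the induction hypothesis. Its weak norm is $O(1/N)$, so its removal keeps the polygon near the segment. This proves (10) for fields of zero mean.

The mean of a general $f\in H$ is horizontal. Choose the vector $\xi$ of a wall packet so that $f+W(0)$ has zero mean. By Lemma 2, $d+c\lambda^jW(0)$ substitutes for $d$. From this family we remove $c\lambda^j(f+W(0))$, by the case just treated. Since $\|W(0)\|_*\le C/N$, the polygon again stays near the segment. This completes the induction.

Because $\lambda>0$, the Stone–Weierstrass theorem shows that finite sums of the families in (10) are uniformly dense among continuous $H$-valued functions of $(\lambda,\zeta)$. All such functions therefore lie in $\mathcal K$. ∎

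Approximation alone gives long life times. Infinite ones require an exact hit on a stable manifold, which is possible because this manifold has finite codimension.

The derivative $DS_\tau(u_*)$ is compact, by parabolic smoothing. Choose $r_0\in(0,1)$ such that the circle of radius $r_0$ misses its spectrum. Let $\Pi$ be the spectral projection onto the finite-dimensional space $E$ belonging to the eigenvalues outside this circle. The strong stable manifold theorem [16] gives a local $C^1$ graph over $\ker\Pi$, tangent to $\ker\Pi$ at $u_*$, whose points converge to $u_*$. Equivalently, there is a $C^1$ map $h$ from a neighbourhood of $u_*$ to $E$ with
$$
h(u_*)=0,\qquad Dh(u_*)=\Pi,\qquad h(u)=0\ \Longrightarrow\ S_tu\to u_* .
$$
The restriction $J=DS_\tau(u_*)|_E$ is invertible, and
$$
J^{-1}h\big(S_\tau(u_*+\eta)\big)=\eta+o(|\eta|),\qquad \eta\in E. \tag{11}
$$
No hyperbolicity of $u_*$ is needed, and the number of its unstable directions is irrelevant.

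*Proof of Theorem 1.* Label the points of $\Sigma_\infty$ by $i$, with corresponding $\lambda_i,u_{*i},E_i,h_i,J_i$. Let $Z$ be the product of the closed balls $|\zeta_i|\le\delta$ in $E_i$, and put $K=(\Sigma_\infty\cup\Sigma_0)\times Z$. Define $p=u_{*i}+\zeta_i$ at $\lambda=\lambda_i$, and $p=0$ over $\Sigma_0$. By hypothesis this is a continuous function of $(\lambda,\zeta)$, and it is regular for small $\delta$.

The Proposition, with $d=p$, gives a shape $w(\zeta)$ such that $\lambda w(\zeta)$ is an $\varepsilon$-substitute for $p$. By (6) and (11), for small $\delta$ and then small $\varepsilon$, the continuous map
$$
\zeta\mapsto\Big(\zeta_i-J_i^{-1}h_i\big(S_\tau(\lambda_iw(\zeta))\big)\Big)_i
$$
sends $Z$ into itself. At a Brouwer fixed point all the $h_i$ vanish, so the solutions over $\Sigma_\infty$ converge to their steady states.

Over $\Sigma_0$ we have $\|S_\tau(\lambda w)\|\le\varepsilon$. For small $\varepsilon$ these solutions stay below the threshold after time $\tau$ and decay. ∎

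*Proof of Theorem 2.* No parameter $\zeta$ is used here. Put $\Lambda=Re\,\mathcal A$. The compact sets
$$
K_n=\{\lambda\in[1/n,n]:\ \operatorname{dist}(\lambda,\Lambda)\ge1/n\},\qquad K_0=\emptyset,
$$
increase and exhaust $(0,\infty)\setminus\Lambda$.

Let $G_0$ be the set of data whose solutions are global, decay, and satisfy $\sup_{t\ge0}\|u_z\|_{L^2}<\vartheta$. Let $G=S_\tau^{-1}G_0$. Both sets are open, forward invariant and contain $0$. The map
$$
\Gamma(u,\theta)=S_{\theta/(1-\theta)}u,\qquad\Gamma(u,1)=0,
$$
is continuous from $G\times[0,1]$ to $G$.

Let $\mathbb D$ be the closed ball $|\eta|\le2\delta$ in the complexification of $E$. We construct shapes $w_n$, continuous offsets $\eta_n:\Lambda\to E$ and summable errors $\varepsilon_n$. They will be such that $\lambda w_n\in G$ on $K_n$, and such that the solutions
$$
y_n(t,\lambda,\eta)=S_t\big(\lambda w_n-\eta_n(\lambda)+\eta\big),\qquad n\ge1,
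$$
exist on $[0,\tau]\times\Lambda\times\mathbb D$. We start from $w_0=0$ and $y_0=S_t(u_*+\eta)$. The data of $y_n$ will be an $\varepsilon_n$-substitute for those of $y_{n-1}$.

Suppose stage $n$ is complete. By (6), $y_n(\tau)$ differs from $y_0(\tau)$ by at most $\sum_m\varepsilon_m$ on $\Lambda\times\mathbb D$. Both are holomorphic in $\eta$, so Cauchy's estimate shows that their $\eta$-derivatives are close as well for $|\eta|\le\delta$. Take $\delta$ small, and then $\sum_m\varepsilon_m$ small. Then, for every $n$,
$$
\eta\mapsto\eta-J^{-1}h\big(y_n(\tau,\lambda,\eta)\big)
$$
maps the real ball $|\eta|\le\delta$ into itself and contracts by a factor $1/2$. Let $\eta_{n+1}(\lambda)$ be its fixed point. It is continuous in $\lambda$, with $\eta_1=0$, and
$$
h\big(y_n(\tau,\lambda,\eta_{n+1})\big)=0,\qquad |\eta_{n+1}-\eta_n|\le C\varepsilon_n\quad(n\ge1). \tag{12}
$$

Now take as parameter space the disjoint union of $\Lambda\times\mathbb D$ and $K_{n+1}$. Choose a continuous function $\theta(\lambda)\in[0,1]$ that vanishes on $K_n$ and equals $1$ outside a compact neighbourhood of $K_n$ on which $\lambda w_n\in G$. Define two families:

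- On $\Lambda\times\mathbb D$, let $d=y_n(0,\lambda,\eta)$ and $d'=\lambda w_n-\eta_{n+1}+\eta$.
- On $K_{n+1}$, let $d=\Gamma(\lambda w_n,\theta(\lambda))$, understood as $0$ where $\theta=1$, and $d'=\lambda w_n$.

The family $d$ is regular, and $p=d-d'$ is a real continuous function of $\lambda$ alone. By the Proposition there is a shape $w'$, with $\|w'\|_{H^{-2}}\le\varepsilon_{n+1}$, such that $d'+\lambda w'$ is an $\varepsilon_{n+1}$-substitute for $d$. Put $w_{n+1}=w_n+w'$.

Since $S_\tau d(K_{n+1})$ is a compact subset of $G_0$, we have $\lambda w_{n+1}\in G$ on $K_{n+1}$ when $\varepsilon_{n+1}$ is small. This completes stage $n+1$. At each stage $m$ we also require, for $1\le n<m$ with $K_n\ne\emptyset$,
$$
\varepsilon_m\le2^{-m}\operatorname{dist}\big(\{S_\tau(\lambda w_n):\lambda\in K_n\},\ H\setminus G_0\big). \tag{13}
$$

The shapes $w_n$ converge in $H^{-2}$ to some $w$. It remains to pass to the limit in the solutions.

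If $\lambda\notin\Lambda$, then $\lambda\in K_n$ for some $n$. For every $m\ge n$, the data $\lambda w_{m+1}$ substitute for $\lambda w_m$. By (6), the solutions converge in $H$, uniformly on each $[t_0,\tau]$ with $t_0>0$. The segments in (7) have summable lengths, so the solutions also converge in the weak norm, uniformly on $[0,\tau]$. By (13), the limit at time $\tau$ lies in $G_0$.

If $\lambda\in\Lambda$, the same argument and (12) give convergence of $y_m$ in both senses, uniformly in $\eta$. Also, $\eta_m$ converges. Hence $S_t(\lambda w_m)=y_m(t,\lambda,\eta_m)$ converges in both senses. By (12), $h$ vanishes on its limit at time $\tau$.

In both cases the limit satisfies the integral equation on every $[t_0,\tau]$, so it is a smooth solution for $t>0$. As a uniform limit of continuous functions in the weak norm, it attains $\lambda w$ at $t=0$. After time $\tau$ it decays below the threshold in the first case, and converges to $u_*$ in the second. Continuous dependence extends the convergence of $S_t(\lambda w_m)$ to every bounded interval beyond $\tau$. ∎

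The uncertainty dimension used in [2] can now be read off. Let $f(\epsilon)$ be the fraction of amplitudes in a fixed interval that lie within $\epsilon$ of an amplitude with life time greater than $t_{\max}$. A scaling $f(\epsilon)\propto\epsilon^\alpha$ defines $d_s=1-\alpha$.

Take for $\mathcal A$ a self-similar Cantor set of dimension $D\in(0,1)$ in this interval. For the shape of Theorem 2 and every $t_{\max}\ge\tau$, the long-lived amplitudes are exactly $\mathcal A$. Therefore $f(\epsilon)$ lies between two constant multiples of $\epsilon^{1-D}$, and
$$
d_s=D .
$$
The value 0.71 occurs, and so does every other value in $(0,1)$.

Smooth shapes give the same law over arbitrarily many decades. Given $\epsilon_0>0$, apply Theorem 1 at fixed $Re$. Let $\Sigma_\infty$ be a finite $\epsilon_0$-net in $\mathcal A$, and let $\Sigma_0$ consist of the amplitudes in the interval at distance at least $\epsilon_0$ from $\mathcal A$. However the remaining amplitudes behave, the long-lived set is within Hausdorff distance $\epsilon_0$ of $\mathcal A$. The scaling therefore holds down to $\epsilon=2\epsilon_0$, with constants independent of $\epsilon_0$. At fixed amplitude and variable Reynolds number, Theorem 1 likewise gives any number of isolated windows of decay, separated by Reynolds numbers with infinite life time.

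These results have definite limits. The shapes are tailored to the pattern, and their energy is not bounded uniformly in the resolution. For the limiting shape we do not claim finite energy, or uniqueness beyond the selection by the truncations $w_n$. Its solution depends discontinuously on the amplitude at the border. Whether a single smooth shape can have an exactly fractal border remains open. The computations in [4,5] indicate that a chaotic saddle provides such shapes, and nothing here contradicts them.

The construction does show that a fractal life time plot cannot establish such a saddle by itself. In Theorem 2 the entire pattern is created in the initial layer, and every trajectory afterwards converges to one of two steady states.

In summary, the stability border of unforced plane Couette flow can cut a ray of smooth initial conditions arbitrarily often. For a limiting perturbation, the amplitudes with infinite life time form any prescribed compact set, of any dimension. Both statements hold for the full Navier–Stokes equations, in every periodic box and at all sufficiently large Reynolds numbers.

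---

[1] V. A. Romanov, Funct. Anal. Appl. **7**, 137 (1973).

[2] A. Schmiegel and B. Eckhardt, Phys. Rev. Lett. **79**, 5250 (1997).

[3] J. D. Skufca, J. A. Yorke and B. Eckhardt, Phys. Rev. Lett. **96**, 174101 (2006).

[4] L. van Veen and G. Kawahara, Phys. Rev. Lett. **107**, 114501 (2011).

[5] T. Kreilos and B. Eckhardt, Chaos **22**, 047505 (2012).

[6] B. Wang, R. Ayats, K. Deguchi, A. Meseguer and F. Mellibovsky, arXiv:2608.06537.

[7] M. Nagata, J. Fluid Mech. **217**, 519 (1990).

[8] D. Bian, E. Grenier, G. Iooss and Z. Yang, arXiv:2612.46018.

[9] M. Cadiot, arXiv:2612.09214.

[10] J. Bourgain and N. Pavlović, J. Funct. Anal. **255**, 2233 (2008).

[11] M. P. Coiculescu and S. Palasek, arXiv:2503.14699; S. Palasek, arXiv:2509.18595.

[12] A. Cheskidov, M. Dai and S. Palasek, arXiv:2511.09556; A. Cheskidov and H. Hou, arXiv:2610.18797.

[13] A. A. Agrachev and A. V. Sarychev, J. Math. Fluid Mech. **7**, 108 (2005).

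[14] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[15] Y. Giga and T. Miyakawa, Arch. Ration. Mech. Anal. **89**, 267 (1985); T. Abe and Y. Shibata, J. Math. Soc. Japan **55**, 469 (2003).

[16] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977), Sec. 5.
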